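\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\begin{document}
\baselineskip=16pt

\title[Consecutive self-extensions]{Consecutive self-extensions of modules over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local complete intersection containing $\Q$, and let $M$ be a finitely generated module with $\Ext^n_R(M,M)=\Ext^{n+1}_R(M,M)=0$. We prove that every component of the support of $M$ has codimension less than $n$. If $M$ is Cohen--Macaulay, or a syzygy of a Cohen--Macaulay module, we deduce that $\pd M<n$. For these modules this gives the conclusion asked for in a question of Jorgensen from one additional vanishing, whatever the codimension of $R$.
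\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a local complete intersection of codimension $c$. Thus the completion of $R$ is the quotient of a regular local ring $Q$ by a regular sequence of length $c$. Modules over $R$ will be finitely generated.

If a nonzero module $M$ has finite projective dimension $p$, then $\Ext^i_R(M,M)$ is nonzero for $i=0$ and, by Nakayama's lemma, for $i=p$. Much less is known about the degrees in between. The problem is to decide how much vanishing of self-extensions is needed to bound the projective dimension. We will treat the following class of modules, which goes back to Auslander and Bridger \cite{ABr}.

\begin{definition}
A nonzero $R$-module $M$ is called \emph{spherical} if
$$\Ext^i_R(M,R)=0\quad\text{for}\quad 0<i<\depth R-\depth M.$$
\end{definition}

Since $R$ is Gorenstein, Cohen--Macaulay modules of any dimension are spherical, and so are their nonzero syzygies.

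Over a regular local ring, Jothilingam \cite{Jot} showed that $\Ext^n(M,M)=0$ implies $\pd M<n$. This fails already for $R=k[[x,y]]/(xy)$: the Cohen--Macaulay module $R/(x)$ has infinite projective dimension and no self-extensions of odd degree. The following question excludes such examples.

\begin{question}[Jorgensen \cite{Jor}]
Let $M$ be a nonzero module of finite projective dimension over a complete intersection $R$. Does $\Ext^n_R(M,M)=0$ imply $\pd M<n$?
\end{question}

The answer is known to be positive in the following cases.
\begin{enumerate}
\item $R$ is regular (see \cite{Jot}).
\item $R$ is a hypersurface in an equicharacteristic or unramified regular local ring, where modules of finite projective dimension are Tor-rigid (see \cite{Lic} and \cite{Dao}).
\item $n=2$, by lifting $M$ to $Q$ (see \cite{ADS} and \cite{Jor}).
\end{enumerate}
Further cases, under structural assumptions on the ring and the module, were found recently by Holanda and Miranda-Neto \cite{HM}.

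For arbitrary $R$ and $n$, Avramov and Buchweitz \cite{AB} proved that one vanishing in a positive even degree makes $\pd M$ finite, but this does not bound it. The general criteria known to us that do give a bound need a number of vanishings that grows with $c$. For example, if $\Ext^i_R(M,M)=0$ for $n\leq i\leq n+c$, then after completion $\Ext^{n+c}_Q(M,M)=0$ by change of rings, and Jothilingam's theorem applies over $Q$.

Our main result uses two vanishings in every codimension.

\begin{theorem}\label{thm_A}
Let $R$ be a local complete intersection containing $\Q$, and let $M$ be a nonzero $R$-module. Suppose that
\begin{equation}\label{gap}
\Ext^n_R(M,M)=\Ext^{n+1}_R(M,M)=0
\end{equation}
for some $n\geq 1$. Then $\hgt\fp<n$ for every minimal prime $\fp$ of the support of $M$.
\end{theorem}

This has the following consequences for projective dimension.

\begin{theorem}[Corollaries \ref{cor_1} and \ref{cor_2}]\label{thm_B}
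Let $R$ be a local complete intersection containing $\Q$, and let $M$ be a nonzero $R$-module satisfying \eqref{gap}. Then $\pd M<n$ in each of the following cases.
\begin{enumerate}
\item $M$ is Cohen--Macaulay.
\item More generally, $M$ is spherical.
\end{enumerate}
\end{theorem}

Finite projective dimension is not assumed here, and the module $R/(x)$ above shows that Theorem \ref{thm_B} is false with one vanishing in place of two. These results do not settle Jorgensen's question, which asks for a single vanishing and allows every module of finite projective dimension. Concerning a single vanishing, we prove that for a module of finite length an Eisenbud operator must act nontrivially across it (Theorem \ref{thm_main}).

The proof uses the Atiyah class of $M$. Its description by derivatives of the matrices in a resolution, and the relation between its top power and the length of $M$, come from the work of Ang\'eniol and Lejeune-Jalabert \cite{AL}. For Atiyah classes on singular spaces see Buchweitz and Flenner \cite{BF}. We prove directly the nonvanishing statements that we need. The new step is a truncation argument, which shows that the powers of the Atiyah class cannot cross a gap of length two.

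\section{Preliminaries}\label{prelim}

Let $k$ be a field of characteristic zero, let $Q=k[[x_1,\ldots,x_e]]$, and let $R=Q/(f_1,\ldots,f_c)$ for a regular sequence $f_1,\ldots,f_c$. Put $r=\dim R=e-c$. Let $M\neq 0$ be an $R$-module of finite length and finite projective dimension. By the Auslander--Buchsbaum formula, its minimal resolution $F$ has the form
$$0\to F_r\to\cdots\to F_1\to F_0\to 0.$$

Fix bases and lift the matrices of the differential to $Q$. This gives a graded free $Q$-module $\widetilde F$ with an endomorphism $\varphi$, and we can write
\begin{equation}\label{square}
\varphi^2=\sum_{j=1}^c f_jt_j,\qquad t_j:\widetilde F_i\to\widetilde F_{i-2}.
\end{equation}
We use the same letters for the reductions of these maps to $R$. Write $\partial_i$ for $\partial/\partial x_i$, applied to a matrix over $Q$ entry by entry. Over $R$ we have
\begin{equation}\label{relations}
\varphi t_j=t_j\varphi,\qquad
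\varphi(\partial_i\varphi)+(\partial_i\varphi)\varphi=\sum_j(\partial_if_j)t_j.
\end{equation}
The first identity holds because $\sum_j f_j(\varphi t_j-t_j\varphi)=0$ over $Q$ and the $f_j$ form a regular sequence. The second is the derivative of \eqref{square}. The classes $\chi_j=[t_j]\in\Ext^2_R(M,M)$ are the Eisenbud operators \cite{Eis}.

We also need a resolution of $M$ over $Q$, which we obtain by Wall's construction \cite{Wal}. Let $K$ be the Koszul complex of $f_1,\ldots,f_c$ over $Q$, with differential $\sum f_j\iota_j$, where the $\iota_j$ are the contractions. Set $G=\widetilde F\otimes_QK$ and, with the Koszul sign rule,
$$\delta_0=\sum_j f_j(1\otimes\iota_j),\qquad \delta_1=\varphi\otimes 1.$$
These two maps anticommute. There are maps
$$\delta_s:\widetilde F_i\otimes K_j\to\widetilde F_{i-s}\otimes K_{j+s-1}\qquad(s\geq2)$$
such that $\delta=\sum_{s\geq0}\delta_s$ has square zero. Indeed, one solves successively
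$$\delta_0\delta_s+\delta_s\delta_0=-\sum_{0<u<s}\delta_u\delta_{s-u}.$$
The right side is a chain map of homological degree $s-2$ from the resolution $\widetilde F_i\otimes K$ of $F_i$ to the resolution $\widetilde F_{i-s}\otimes K$ of $F_{i-s}$. For $s=2$ it induces zero on $H_0$, so it is null-homotopic for every $s\geq 2$. Filtering by $i$ shows that the natural map $(G,\delta)\to F$ is a quasi-isomorphism. Thus $G$ is a $Q$-free resolution of $M$, with
$$G_0=\widetilde F_0,\qquad G_e=\widetilde F_r\otimes K_c\cong\widetilde F_r.$$
We write $\pi$ for the augmentations of both $F$ and $G$.

For a matrix $B$ over $Q$, let $dB=\sum_i(\partial_iB)\,dx_i$. Matrices of forms are multiplied using the wedge product of their entries. Put
$$dx=dx_1\wedge\cdots\wedge dx_e,\qquad df=df_1\wedge\cdots\wedge df_c.$$
Define $\Phi:G_e\to G_0$ and $\Theta:\widetilde F_r\to\widetilde F_0$ by
\begin{equation}\label{top}
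(d\delta)^e=\Phi\,dx,\qquad df\wedge(d\varphi)^r=\Theta\,dx.
\end{equation}

Finally, we will use the following case of a theorem of Avramov and Buchweitz.

\begin{theorem}[{\cite[Theorem 4.2]{AB}}]\label{even}
Let $N$ be a finitely generated module over a local complete intersection $S$. If $\Ext^{2i}_S(N,N)=0$ for some $i\geq1$, then $N$ has finite projective dimension.
\end{theorem}

\section{Proof of the main results}

We keep the notation of Section \ref{prelim} until the end of the proof of Theorem \ref{thm_main}.

\begin{lemma}\label{regular}
The class of $\pi\Phi$ in $\Ext^e_Q(M,M)$ is nonzero.
\end{lemma}

\begin{proof}
Differentiating $\delta^2=0$ shows that $\partial_i\delta$ anticommutes with $\delta$. It therefore defines a class $\alpha_i\in\Ext^1_Q(M,M)$. Let $M_i=M\oplus M$, with the action
$$q\cdot(m,m')=(qm,\;qm'+(\partial_iq)m),\qquad q\in Q.$$
This is an extension of $M$ by $M$. The map $v\mapsto(\pi v,\pi\partial_iv)$ is a $Q$-linear lift $G_0\to M_i$ of $\pi$. For a basis vector $w$ of $G_1$, it sends $\delta w$ to $(0,\pi(\partial_i\delta)w)$. Hence $\alpha_i$ is the class of $M_i$, up to sign.

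Since $M$ has finite length, we may compute $\Ext^*_Q(M,M)$ over the polynomial ring $k[x]=k[x_1,\ldots,x_e]$. Let $k[z]=k[z_1,\ldots,z_e]$. For a $k[z]$-module $X$ and a $k[x]$-module $Y$, define
\begin{align*}
S(X)&=M\otimes_kX, & x_i&\text{ acting as } x_i\otimes1+1\otimes z_i,\\
T(Y)&=\Hom_k(M,Y), & z_i&\text{ acting as } \psi\mapsto x_i\psi-\psi x_i.
\end{align*}
Both functors are exact, and $S(k)=M$. Thus $S$ induces a homomorphism of Yoneda algebras
\begin{equation}\label{yoneda}
\Ext^*_{k[z]}(k,k)\to\Ext^*_Q(M,M).
\end{equation}
The source is the exterior algebra on the classes of the extensions $k[z_i]/(z_i^2)$, and $S$ takes the $i$-th of these to $M_i$.

We have $TS(X)=\End_k(M)\otimes_kX$. The natural maps
$$X\to TS(X),\quad v\mapsto\id\otimes v,\qquad\quad TS(X)\to X,\quad\psi\otimes v\mapsto\tr(\psi)v$$
are $k[z]$-linear, because the identity commutes with $x_i$ and commutators have trace zero. Their composite is multiplication by $\dim_kM$, which is a unit in $k$. So the identity functor is a retract of $TS$, and \eqref{yoneda} is injective.

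It follows that the $\alpha_i$ anticommute and that $\alpha_1\cdots\alpha_e\neq0$. Now
$$\Phi=\sum_{\sigma}\sgn(\sigma)\,(\partial_{\sigma(1)}\delta)\cdots(\partial_{\sigma(e)}\delta),$$
the sum being over all permutations. This represents $\pm e!\,\alpha_1\cdots\alpha_e$, which is nonzero.
\end{proof}

\begin{lemma}\label{singular}
The class of $\pi\Theta$ in $\Ext^r_R(M,M)$ is nonzero.
\end{lemma}

\begin{proof}
Expand $(d\delta)^e:\widetilde F_r\otimes K_c\to\widetilde F_0\otimes K_0$ as a sum of words in the $d\delta_s$. The factor $d\delta_0$ lowers the Koszul degree by one, $d\delta_1$ preserves it, and all other factors raise it. A word that contributes must lower the Koszul degree by $c$. If it contains some $d\delta_s$ with $s\geq2$, it therefore contains at least $c+1$ factors $d\delta_0$. The nonzero entries of $d\delta_0$ are among the forms $\pm df_j$, and a product of $c+1$ of these is zero. So only the words with $c$ factors $d\delta_0$ and $r$ factors $d\delta_1$ remain.

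The operators $1\otimes\iota_j$ and $\partial_i\varphi\otimes1$ anticommute, and so do $1$-forms. Hence $d\delta_0$ and $d\delta_1$ commute. Also $(d\delta_0)^c=\pm c!\,(1\otimes\iota_1\cdots\iota_c)\,df$. Comparing with \eqref{top}, we obtain
\begin{equation}\label{compare}
\Phi=\pm\binom{e}{c}\,c!\;\Theta.
\end{equation}

Suppose that $\pi\Theta=h\varphi$ for some $h:F_{r-1}\to M$. We have
$$G_{e-1}=(\widetilde F_{r-1}\otimes K_c)\oplus(\widetilde F_r\otimes K_{c-1}).$$
Let $h':G_{e-1}\to M$ be induced by $h$ on the first summand and be zero on the second. Then $h'\delta=\pi\Theta$ on $G_e$. By \eqref{compare}, $\pi\Phi$ is a coboundary, contrary to Lemma \ref{regular}.
\end{proof}

From now on we grade complexes cohomologically. Let $E=\Hom_R(F,F)$. This is a differential graded algebra with $H^i(E)=\Ext^i_R(M,M)$. Let $U$ and $V$ be the free $R$-modules with bases $y_1,\ldots,y_c$ and $dx_1,\ldots,dx_e$, and let
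$$L=(U\to V),\qquad y_j\mapsto df_j,$$
with $U$ in degree $-2$ and $V$ in degree $-1$. The free graded-commutative algebra on $L$ is a differential graded algebra $A=\bigoplus_{s\geq 0}A_s$. Here $A_1=L$, and $A_s$ is the complex
$$0\to\Sym^sU\to\Sym^{s-1}U\otimes V\to\cdots\to U\otimes\wedge^{s-1}V\to\wedge^sV\to0,$$
placed in degrees $-2s,\ldots,-s$. Consider the element
$$a=\sum_i\partial_i\varphi\otimes dx_i-\sum_jt_j\otimes y_j$$
of degree zero in $E\otimes_RL$. By \eqref{relations} its differential is $\sum t_j\otimes df_j-\sum t_j\otimes df_j=0$. Up to sign, this cycle represents the Atiyah class of $M$. Its powers in the algebra $E\otimes_RA$ are cycles $a^s\in(E\otimes_RA_s)^0$.

Theorem \ref{thm_A} will be a consequence of the following more precise statement.

\begin{theorem}\label{thm_main}
Let $R$ and $M$ be as in Section \ref{prelim}. If $\Ext^n_R(M,M)=0$ for some $1\leq n\leq r$, then for some $j$ the map
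$$\chi_j:\Ext^{n-1}_R(M,M)\to\Ext^{n+1}_R(M,M)$$
is nonzero.
\end{theorem}

The idea is that multiplication by $a$ raises the degree in $E$ by at most two. If these maps were all zero, every power of $a$ would come from the part of $E$ below degree $n$, whereas Lemma \ref{singular} detects $a^r$ in degree $r$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that all these maps are zero. Let $E'=\tau_{\leq n-1}E$ be the subcomplex of $E$ consisting of everything in degrees less than $n-1$ and of the cycles in degree $n-1$. Put $E''=E/E'$. Since $H^n(E)=0$, we have $H^i(E'')=0$ for $i\leq n$, and $H^{n+1}(E'')=H^{n+1}(E)$.

Left multiplication by $a$ gives a chain map $\mu:E\to E\otimes L$. We claim that the composite
$$\nu:E'\to E\xrightarrow{\ \mu\ }E\otimes L\to E''\otimes L$$
is zero in the derived category $D(R)$. The exact sequence of complexes
$$0\to E''\otimes V[1]\to E''\otimes L\to E''\otimes U[2]\to0$$
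shows that $H^i(E''\otimes L)=0$ for $i<n-1$, and that
$$H^{n-1}(E''\otimes L)\subseteq H^{n+1}(E)\otimes U.$$
As $E'$ has no cohomology above degree $n-1$, a morphism $E'\to E''\otimes L$ in $D(R)$ is determined by the map it induces on $H^{n-1}$. For $\nu$ this map is
$$\xi\mapsto-\sum_j\chi_j\xi\otimes y_j,$$
which is zero by assumption. This proves the claim.

Since $L$ is a bounded complex of free modules, $E'\otimes L\to E\otimes L\to E''\otimes L$ extends to a distinguished triangle. By the claim, the restriction of $\mu$ to $E'$ lifts to a morphism
$$\mu':E'\to E'\otimes L\qquad\text{in } D(R).$$

We now show by induction on $s$ that
\begin{equation}\label{low}
[a^s]\ \text{ lies in the image of }\ H^0(E'\otimes A_s)\to H^0(E\otimes A_s).
\end{equation}
For $s=0$ this holds because $n\geq1$, so that the identity of $F$ lies in $E'$. The cycle $a^{s+1}$ is the image of $a^s$ under
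$$E\otimes A_s\xrightarrow{\ \mu\otimes1\ }E\otimes L\otimes A_s\to E\otimes A_{s+1},$$
where the second map is multiplication in $A$. Tensoring with $A_s$ is a functor on $D(R)$. Replacing $\mu$ by $\mu'$ therefore gives a morphism $E'\otimes A_s\to E'\otimes A_{s+1}$ compatible with this one. This completes the induction.

The complex $E'\otimes A_r$ is concentrated in degrees at most $n-1-r<0$. By \eqref{low}, the cycle $a^r$ is a boundary.

Define $\rho:A_r\to R[r]$ by $df\wedge\omega=\rho(\omega)\,dx$ for $\omega\in\wedge^rV$, and by zero on the other terms. This is a chain map, because $df\wedge df_j=0$ for all $j$. By \eqref{top}, $(1\otimes\rho)(a^r)=\pm\Theta$. Hence $\Theta$ is a boundary in $E$, which contradicts Lemma \ref{singular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Let $\fp$ be a minimal prime of the support of $M$. Choose a prime $\fq$ of the completion $\widehat R$ that is minimal over $\fp\widehat R$, and let $R'$ be the completion of $\widehat R_{\fq}$. Then $R'$ is flat over $R$ and $\dim R'=\hgt\fp$. The module $M'=M\otimes_RR'$ is nonzero, has finite length, and satisfies \eqref{gap} over $R'$.

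The ring $R'$ is the quotient of a complete regular local ring by a regular sequence, and its residue field has characteristic zero. By Cohen's structure theorem it has the form considered in Section \ref{prelim}. One of $n$ and $n+1$ is even, so $M'$ has finite projective dimension by Theorem \ref{even}. If $n\leq\dim R'$, then Theorem \ref{thm_main} gives $\Ext^{n+1}_{R'}(M',M')\neq0$, a contradiction. Hence $\hgt\fp<n$.
\end{proof}

\begin{corollary}\label{cor_1}
Let $R$ be a local complete intersection containing $\Q$. If $M$ is a nonzero Cohen--Macaulay module satisfying \eqref{gap}, then $\pd M<n$.
\end{corollary}

\begin{proof}
The projective dimension is finite by Theorem \ref{even}. Let $\fp$ be a prime in the support of $M$ with $\dim R/\fp=\dim M$. Then
$$\pd M=\depth R-\depth M=\dim R-\dim M=\hgt\fp,$$
and this is less than $n$ by Theorem \ref{thm_A}.
\end{proof}

\begin{corollary}\label{cor_2}
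Let $R$ be a local complete intersection containing $\Q$. If $M$ is a spherical module satisfying \eqref{gap}, then $\pd M<n$.
\end{corollary}

\begin{proof}
By Theorem \ref{even}, $p=\pd M$ is finite, so $p=\depth R-\depth M$. Suppose that $p\geq n$. Since $\Ext^p_R(M,M)\neq0$, we must have $n+1\leq p-1$.

Let $F$ be the minimal resolution of $M$, and put $P=\Hom_R(F,R)[p]$. This is a complex of free modules in degrees $-p,\ldots,0$. As $M$ is spherical, its only cohomology modules are $M^*=\Hom_R(M,R)$ in degree $-p$ and $N=\Ext^p_R(M,R)\neq0$ in degree $0$. So $P$ is the beginning of a free resolution of $N$, and there is a distinguished triangle
$$M^*[p]\to P\to N\to M^*[p+1].$$
We have $\Hom_{D(R)}(P,M^*[p+i])=0$ for $i\geq1$. Hence for $1\leq i\leq p-1$,
$$\Ext^i_R(M,M)\cong\Hom_{D(R)}(P,P[i])\cong\Hom_{D(R)}(P,N[i])\cong\Ext^i_R(N,N),$$
where the first isomorphism is transposition. Thus $N$ also satisfies \eqref{gap}.

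Let $\fp$ be a minimal prime of the support of $N$. Then $\pd_{R_\fp}M_\fp=p$, so $\hgt\fp\geq p>n$ by the Auslander--Buchsbaum formula. This contradicts Theorem \ref{thm_A} for $N$.
\end{proof}

\textit{Remark:} The proof of Theorem \ref{thm_main} uses the characteristic only through the invertibility of $e!$ and of $\dim_kM$. That theorem therefore also holds when the characteristic of $k$ exceeds $e$ and does not divide the length of $M$.

\end{document}
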